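\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp regularity for optimal consumption in illiquid markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of differentiability of the value functions in the
Pham--Tankov model, where a stock is observed and traded only at Poisson times.
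Cretarola, Gozzi, Pham and Tankov proved that the value function is $C^1$, under
a semiconcavity assumption when the law of the return depends on the waiting
time. We show that for stationary returns it is always $C^2$, although the
utility is only $C^1$, its risk aversion is unrestricted, and the returns need
neither a density nor a second moment. For nonstationary returns we obtain joint
$C^1$ regularity without the semiconcavity assumption, and we show that a second
derivative may fail to exist. This happens in a Black--Scholes market, for an
analytic utility whose relative risk aversion lies between two positive
constants. We also prove that the optimal policy is unique. The positive results
hold under the sharp condition on the discount rate.
\end{abstract}

\noindent{\bf Key words:} Illiquid market, random trading times, optimal
consumption, second-order regularity, partial Legendre transform, uniqueness.

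\smallskip
\noindent{\bf JEL Classification:} G11, C61.

\smallskip
\noindent{\bf MSC Classification (2020):} 49L20, 49N60, 35F21, 91G10.

\section{Introduction}

In the liquidity risk model of Pham and Tankov~\cite{pt1,pt2}, an investor sees
the price of a stock, and can change her position in it, only at the jump times
of a Poisson process. In between she consumes out of her cash. Two value
functions describe her problem. The first, $v(x)$, is the value of the wealth
$x$ at a trading date. The second, $\hat v(t,x,a)$, is the value when a time $t$
has elapsed since the last trade, at which the amount $a$ was invested. They
solve a coupled nonlocal system of first order, in which no diffusion term is
available to produce smoothness.

The closest earlier work is that of Cretarola, Gozzi, Pham and
Tankov~\cite{cgpt}. In the stationary case, where the return is independent of
the waiting time, their Theorem~4.3 gives $v\in C^1$ and
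$\hat v(\cdot,a)\in C^2$ for each fixed $a$. In the nonstationary case, their
Theorem~4.11 gives $v\in C^1$ and $\hat v(\cdot,\cdot,a)\in C^1$ under a
semiconcavity assumption on the law of the returns, which rules out finitely
supported laws. They deduce that an optimal policy exists, and leave its
uniqueness open \cite[Remark~5.4]{cgpt}.

We ask whether $v$ is $C^2$ with no additional hypothesis. The answer is yes in
the stationary case and no in the nonstationary one.
\begin{itemize}
\item In all cases, $v$ is $C^1$, $\hat v$ is $C^1$ jointly in $(t,x,a)$, and the
optimal policy is unique. No semiconcavity is assumed
(Theorems~\ref{th:C1} and~\ref{th:policy}).
\item In the stationary case, $v$ is $C^2$ with $v''<0$, $\hat v$ is jointly
$C^2$ for $a\ne0$, and the optimal investment is a $C^1$ function of wealth
(Theorem~\ref{th:C2}). The utility is only assumed to be $C^1$, and in this class
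$C^2$ cannot be improved.
\item In the nonstationary case, bounded relative risk aversion makes $v'$
locally Lipschitz. Yet $v$ and $\hat v$ need not be twice differentiable, even
for Black--Scholes returns and an analytic utility of this kind
(Theorem~\ref{th:counter}).
\end{itemize}

Second-order regularity in models with Poisson or Cox trading times was
obtained by Gassiat, Gozzi and Pham~\cite{ggp} and by Federico, Gassiat and
Gozzi~\cite{fgg}. Those results concern power utilities, for which the value
at a trading date is itself a power, and equations with a diffusion term. In
frictionless markets, duality gives $C^1$ regularity in great
generality~\cite{mos}. For terminal wealth, Kramkov and S\^{\i}rbu~\cite{ks}
obtain two derivatives from two-sided bounds on the relative risk aversion and a
sigma-boundedness condition, and show that these conditions cannot be dropped;
see also~\cite{msz}. Our counterexample is in the spirit of theirs, but the price
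is a geometric Brownian motion. For deterministic programs with $C^2$ data,
second derivatives were studied by Araujo~\cite{ara} and Santos~\cite{san}.

Our first-order arguments use the idea of Benveniste and Scheinkman~\cite{bs} of
touching a concave function from below, and we pass from $\hat v$ to $v$ as
in~\cite{cgpt}. The $C^2$ result has two ingredients. One is a bound on
$x^{2-\gamma}v''(x)$ that is preserved by value iteration and does not involve
the curvature of the utility. The other is a linear equation for a Schur
complement of the Hessian of $\hat v$, found by the classical device of taking
marginal utility as a variable.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:prop} studies the
problem between two trading dates and the Bellman operator. The regularity
theorems and the counterexample are in Section~\ref{sec:reg}, and
Section~\ref{sec:policy} describes the optimal policy. Two technical lemmas are
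proved in the appendix.

\section{Formulation of the problem}\label{sec:model}

The trading dates are $0=\tau_0<\tau_1<\cdots$, the return of the stock over
$(\tau_{k-1},\tau_k]$ is $Z_k$, and the interest rate is zero. We write $Z(t)$
for a random variable with the law $p(t,\mathrm dz)$ below.

\begin{ass}\label{A1}
\begin{itemize}
\item[]
\item[a)] The pairs $(\tau_k-\tau_{k-1},Z_k)$ are independent, with law
$\lambda e^{-\lambda t}\ud t\,p(t,\mathrm dz)$.
\item[b)] For $t>0$, the support of $Z(t)$ has infimum
$-\underline z\in[-1,0)$ and supremum $\bar z\in(0,\infty]$, both independent
of~$t$.
\item[c)] The mean $m(t)=\E Z(t)$ is finite and nonnegative.
\item[d)] The map $t\mapsto\E\varphi(Z(t))$ is continuous on $\R_+$ for each
continuous $\varphi$ of linear growth.
\end{itemize}
\end{ass}

Let $(\mathcal G_t)$ be the filtration generated by the pairs $(\tau_k,Z_k)$
with $\tau_k\le t$. A policy consists of $\mathcal G_{\tau_{k-1}}$-measurable
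amounts $\alpha_k$ and a nonnegative predictable consumption rate $c$. It is
admissible for $x\ge0$ if
\[
X_k=x-\int_0^{\tau_k}c_t\ud t+\sum_{i=1}^k\alpha_iZ_i\ge0\quad\text{a.s. for all }k.
\]
Given $\rho>0$, the value function is the supremum over admissible policies
\[
v(x)=\sup_{(\alpha,c)}\E\int_0^\infty e^{-\rho t}U(c_t)\ud t.
\]
If $\bar z<\infty$, put $A=\R$ and $l(a)=\max(a\underline z,-a\bar z)$. If
$\bar z=\infty$, put $A=\R_+$ and $l(a)=a\underline z$. Let
$\X=\{(x,a):a\in A,\ x\ge l(a)\}$ and $\beta=\rho+\lambda$.

\begin{ass}\label{A2}
The utility $U$ is strictly increasing, strictly concave and $C^1$ on
$(0,\infty)$, with $U'(0^+)=\infty$ and $U'(\infty)=0$. For some
$\gamma\in(0,1)$ and $K_1>0$ we have $0\le U(c)\le K_1c^\gamma$ on $\R_+$, and
\begin{equation}\label{kappa}
\kappa:=\sup_{\pi\in A,\ l(\pi)\le1}\ \lambda\int_0^\infty
e^{-\beta t}\,\E\big[(1+\pi Z(t))^\gamma\big]\ud t<1.
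\end{equation}
\end{ass}

Both assumptions hold throughout. We set $I=(U')^{-1}$ and
$\tilde U(q)=\sup_{c>0}[U(c)-cq]$. Then $\tilde U\in C^1(0,\infty)$ and
$\tilde U'=-I<0$.

\begin{remark}\label{rk:kappa}
These assumptions are weaker than the standing assumptions of~\cite{cgpt}. There
one has $1+m(t)\le\bar ke^{bt}$ and
$\rho>b\gamma+\lambda((\bar k/\underline z)^\gamma-1)$, so Jensen's inequality
gives $\kappa\le\lambda(\bar k/\underline z)^\gamma/(\beta-b\gamma)<1$.

Condition~\eqref{kappa} is sharp. Suppose that $\kappa\ge1$ and $U(c)=c^\gamma$.
Choose $\pi$ for which the quantity in~\eqref{kappa} is at least $1-\eps$. At
$\tau_k$ invest $(1-\eps)\pi X_k$, and then consume at the rate
$\eps X_ke^{-(t-\tau_k)}$. This policy earns at least
$(\eps x)^\gamma(\beta+\gamma)^{-1}\sum_{k\ge0}(1-\eps)^{(1+\gamma)k}$. Letting
$\eps\to0$ gives $v(x)=\infty$ for $x>0$.
\end{remark}

Conditionally on $\mathcal G_{\tau_k}$, consumption up to $\tau_{k+1}$ follows a
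deterministic plan on $[\tau_k,\infty)$. By Assumption~\ref{A1}~a) and~b),
admissibility means that $\alpha_{k+1}\in A$ and that this plan has total mass at
most $X_k-l(\alpha_{k+1})$; see \cite[Section~2]{cgpt}. For $t\ge0$ and
$(x,a)\in\X$, the auxiliary value function is accordingly
\begin{equation}\label{vhat}
\hat v(t,x,a)=\sup_c\int_t^\infty e^{-\beta(s-t)}
\Big[U(c_s)+\lambda\E\,v\Big(x-\int_t^sc_u\ud u+aZ(s)\Big)\Big]\ud s,
\end{equation}
where $c\ge0$ is deterministic and $\int_t^\infty c_s\ud s\le x-l(a)$. The
dynamic programming system of~\cite{pt1,pt2} reads
\begin{gather}
v(x)=\max_{a\in A,\ l(a)\le x}\hat v(0,x,a),\label{static}\\
\beta\hat v-\hat v_t-\tilde U(\hat v_x)-\lambda\E\,v(x+aZ(t))=0.\label{ipde}
\end{gather}
Since our assumptions are weaker than theirs, we derive it again below.

\section{Some properties of the value functions}\label{sec:prop}

We split wealth into the reserve $y=l(a)$ and the consumable part $w=x-y$. Put
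$R_t=1+Z(t)/\underline z$ if $a\ge0$ and $R_t=1-Z(t)/\bar z$ if $a<0$. The two
signs are treated in the same way. In both cases $R_t\ge0$ and
$x+aZ(t)=w+yR_t$, and~\eqref{kappa} gives
\begin{equation}\label{contr}
\lambda\int_0^\infty e^{-\beta t}\,\E\big[(w+yR_t)^\gamma\big]\ud t
\le\kappa(w+y)^\gamma,\qquad w,y\ge0.
\end{equation}
Let $\K$ be the set of concave nondecreasing $f:\R_+\to\R_+$ with
$\|f\|:=\sup_{x>0}x^{-\gamma}f(x)<\infty$. For $f\in\K$ define
\begin{gather*}
G(t,w,y)=\lambda\E f(w+yR_t),\qquad W_s=w-\int_t^sc_u\ud u,\\
J(t,w,y;c)=\int_t^\infty e^{-\beta(s-t)}\big[U(c_s)+G(s,W_s,y)\big]\ud s,\qquad
F(t,w,y)=\sup_cJ(t,w,y;c),
\end{gather*}
the supremum being over plans $c\ge0$ with $W\ge0$. Then
$\hat f(t,x,a):=F(t,x-l(a),l(a))$ is the function~\eqref{vhat} with $f$ in place
of $v$. The Bellman operator is $\T f(x)=\sup_{l(a)\le x}\hat f(0,x,a)$. The next
two lemmas are proved in the appendix.

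\begin{lemma}\label{lem:T}
For $f\in\K$, the functions $G$ and $F$ are continuous on $\R_+^3$, and concave
and nondecreasing in $(w,y)$. The function $\hat f(t,\cdot,\cdot)$ is concave on
$\X$. The operator $\T$ is a monotone $\kappa$-contraction of $\K$. Its fixed point
$\bar v$ is the increasing limit of $\T^n0$, and
$\|\bar v\|\le K_1\beta^{\gamma-1}/(1-\kappa)$.
\end{lemma}

\begin{lemma}\label{lem:aux}
Let $f\in\K$, $t\ge0$, $w>0$ and $y\ge0$.
\begin{itemize}
\item[(i)] There is a unique optimal plan $c$. It is continuous and positive,
$W_s>0$ for all $s$, and $W_s\to0$ as $s\to\infty$.
\item[(ii)] The derivatives $F_w$ and $F_t$ exist and are continuous on
$\{w>0\}$. Moreover $F_w(t,0^+,y)=\infty$ and
\begin{equation}\label{HJ}
q_s:=U'(c_s)=F_w(s,W_s,y),\qquad \beta F=F_t+\tilde U(F_w)+G.
\end{equation}
The path $W$ is the only solution of $W'=-I(F_w(s,W,y))$, $W_t=w$, and it depends
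continuously on $(w,y)$.
\item[(iii)] Suppose that $f\in C^1(0,\infty)$. There is a constant $\mu\ge0$
such that
\begin{equation}\label{euler}
e^{-\beta s}q_s=\mu+\int_s^\infty e^{-\beta u}G_w(u,W_u,y)\ud u,\qquad s\ge t.
\end{equation}
On $\{w>0,\ y>0\}$ the derivative $F_y$ exists, is continuous, and equals
\begin{equation}\label{Fy}
F_y(t,w,y)=\int_t^\infty e^{-\beta(s-t)}G_y(s,W_s,y)\ud s.
\end{equation}
\end{itemize}
\end{lemma}

The number $\mu$ is the multiplier of the constraint $W_\infty\ge0$. It may be
zero or positive, and our counterexample comes from a switch between the two
cases.

\begin{proposition}\label{pr:v}
We have $v=\bar v$, so that~\eqref{static} holds. The function $v$ is strictly
concave and $C^1$ on $(0,\infty)$, with $v'(0^+)=\infty$. For $x>0$ the maximum
in~\eqref{static} is attained at a single point $a^*(x)$. This point depends
continuously on $x$ and satisfies
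\[
l(a^*(x))<x,\qquad v'(x)=\hat v_x(0,x,a^*(x))>0.
\]
\end{proposition}

\begin{proof}
Take $f=\bar v$, and let $a$ be a maximizer at $x>0$. The function
$\hat f(0,\cdot,a)$ lies below $f$ and touches it at $x$. Its right derivative at
$l(a)$ is infinite, so $l(a)<x$. It is therefore differentiable at $x$, and so is
the concave function $f$, with the same positive derivative. Also
$f\ge F(0,\cdot,0)$ gives $f'(0^+)=\infty$.

Now let $0<x_1\le x_2$ be such that $f$ is affine on $[x_1,x_2]$. Choose
maximizers $a_i$ and optimal plans $c^i$, and put
$X^i_t=x_i-\int_0^tc^i_s\ud s+a_iZ(t)>0$. The average of the two controls is
admissible for $(x_1+x_2)/2$, and cannot earn more than $(f(x_1)+f(x_2))/2$. Hence
$c^1=c^2$, and $f$ is affine between $X^1_t$ and $X^2_t$ almost surely, for a.e.\
$t$. Let $\Theta\le\|f\|$ be the supremum of $x_2^{-\gamma}(f(x_2)-f(x_1))$ over
all such intervals. By~\eqref{contr},
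\[
f(x_2)-f(x_1)=\lambda\int_0^\infty e^{-\beta t}\,\E\big[f(X_t^2)-f(X_t^1)\big]\ud t
\le\Theta\kappa x_2^\gamma.
\]
Thus $\Theta=0$. Since $f'>0$, the function $f$ is strictly concave. Taking
$x_1=x_2$ now gives $a_1Z(t)=a_2Z(t)$ a.s., so $a_1=a_2$. The unique maximizer is
continuous in $x$ because $\hat f$ is continuous.

Finally, consider an admissible policy. Let $\Delta_k\ge0$ be the difference
between $f(X_k)=\T f(X_k)$ and the payoff $J$ of the investment and plan chosen
at $\tau_k$. Conditioning successively at the trading dates gives
\[
f(x)=\E\int_0^{\tau_n}e^{-\rho t}U(c_t)\ud t+\E\big[e^{-\rho\tau_n}f(X_n)\big]
+\sum_{k<n}\E\big[e^{-\rho\tau_k}\Delta_k\big].
\]
By~\eqref{contr}, the middle term is at most $\|f\|\kappa^nx^\gamma$. Therefore
\begin{equation}\label{verif}
f(x)=\E\int_0^\infty e^{-\rho t}U(c_t)\ud t+\sum_{k\ge0}\E\big[e^{-\rho\tau_k}\Delta_k\big].
\end{equation}
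The maximizer and its optimal plan depend continuously on wealth. Using them at
each date defines an admissible policy with all $\Delta_k=0$. Hence $f=v$.
\end{proof}

From now on $F$, $G$ and $J$ refer to $f=v$, unless we say otherwise.

\section{Regularity of the value functions}\label{sec:reg}

\subsection{First-order regularity}

It remains to examine the line $a=0$, where $l$ has a corner.

\begin{lemma}\label{lem:zero}
Let $x>0$. If $\bar z<\infty$, then $\hat v(t,x,\cdot)$ is differentiable at $0$.
In all cases, $a^*(x)=0$ if $m\equiv0$, and $a^*(x)>0$ otherwise.
\end{lemma}

\begin{proof}
For $y=0$ we have $G=\lambda v(w)$, so $F^0:=F(t,\cdot,0)$ does not depend on $t$,
and $F^0\le v$. Let $(c,W)$ be optimal from $(t,x,0)$. We claim that $\mu=0$.
Since $v'(W_s)$ increases, \eqref{euler} gives
\[
e^{-\beta s}v'(W_s)\le\beta\int_s^\infty e^{-\beta u}v'(W_u)\ud u\longrightarrow0.
\]
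If $\mu>0$, then $F^0_w(W_s)\ge\mu e^{\beta s}$, so $v'(w)=o(F^0_w(w))$ as
$w\to0$. As $v(0)=F^0(0)=0$, this contradicts $F^0\le v$.

For small $a\in A$ and $y=l(a)$, concavity gives
\[
\hat v(t,x,a)\ge\tfrac12F^0(x-2y)+\tfrac12J(t,x,2y;c),
\]
with equality at $a=0$. By monotone convergence and~\eqref{euler} with $\mu=0$,
the right derivative in $y$ of the right side at $0$ is
$\lambda\int_t^\infty e^{-\beta(s-t)}v'(W_s)(\E R_s-1)\ud s$. Now
$y(\E R_s-1)=a\,m(s)$. Put
\[
\Lambda=\lambda\int_t^\infty e^{-\beta(s-t)}v'(W_s)m(s)\ud s\in[0,\infty].
\]
We obtain $\partial_a^+\hat v(t,x,0)\ge\Lambda$ and, if $\bar z<\infty$, also
$\partial_a^-\hat v(t,x,0)\le\Lambda$. In the latter case concavity forces the
two derivatives to be equal. If $m\not\equiv0$, then $\Lambda>0$ for $t=0$, so
$a^*(x)>0$. If $m\equiv0$, Jensen's inequality shows that $a=0$ is optimal.
\end{proof}

\begin{theorem}\label{th:C1}
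Under Assumptions~\ref{A1} and~\ref{A2}, $v\in C^1(0,\infty)$ and
$\hat v\in C^1(\R_+\times\operatorname{int}\X)$. For every $a\in A$, the function
$\hat v(\cdot,\cdot,a)$ is a $C^1$ solution of~\eqref{ipde} on
$\R_+\times(l(a),\infty)$, and $\hat v_x(t,l(a)^+,a)=\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:v} and Lemmas~\ref{lem:aux} and~\ref{lem:zero}, only the
continuity of $\hat v_a$ across $a=0$ is left to prove. It holds because the
derivatives of differentiable concave functions converge locally uniformly when
the functions converge pointwise to a differentiable limit
\cite[Theorem~25.7]{roc}.
\end{proof}

To bound second derivatives we shall use Schwarz's theorem: a continuous function
whose upper symmetric second derivative is everywhere nonnegative is convex
\cite[Chapter~I, \S10]{zyg}. Write
\[
\mathsf Df(x)=\limsup_{h\downarrow0}h^{-2}\big[2f(x)-f(x+hx)-f(x-hx)\big].
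\]
Adding to $f$ a second primitive of $\varphi(x)/x^2$, we obtain the following
criterion.
\begin{itemize}
\item[(S)] If $f$ is concave on $(0,\infty)$, $\varphi$ is continuous and
$\mathsf Df\le\varphi$ everywhere, then $f'$ is locally Lipschitz and
$0\le-x^2f''(x)\le\varphi(x)$ a.e.
\end{itemize}

\subsection{The stationary case}

Here $p(t,\mathrm dz)=p(\mathrm dz)$, and we drop $t$ from $R$, $G$, $J$, $F$ and
$\hat v$. Let $f\in\K$ be $C^1$. By~\eqref{HJ},
$F_w=\tilde U^{-1}(\beta F-G)$. Hence $F_w$ is $C^1$ on $(0,\infty)^2$, and it is
$C^1$ in $w$ for $y=0$ as well. Writing $\mathsf c=I(F_w)$, we find
\begin{equation}\label{Fww}
-\mathsf cF_{ww}=\beta F_w-G_w=:D,\qquad -\mathsf cF_{wy}=\beta F_y-G_y.
\end{equation}
In particular $0\le-F_{ww}\le\beta F_w/\mathsf c$. This bound deteriorates when
consumption is small compared with wealth, and it says nothing about $F_{yy}$.
The next proof applies it at a well chosen later time.

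\begin{proposition}\label{pr:C11}
The derivative $v'$ is locally Lipschitz, and there is a constant $M$ such that,
almost everywhere,
\begin{equation}\label{C11}
0\le-v''(x)\le Mx^{\gamma-2},\qquad 0\le-y^2F_{yy}(w,y)\le\kappa M(w+y)^\gamma.
\end{equation}
Moreover $F_y$ is locally Lipschitz on $(0,\infty)^2$.
\end{proposition}

\begin{proof}
Choose $\delta\in(0,1)$ with $\kappa<(1-\delta)^2$, and define $M$ by
\[
M=\frac{\kappa M}{(1-\delta)^2}+\frac{\|v\|}{\delta^2(1-\delta)}.
\]
Consider the set of $f\in\K$ such that $f\le v$ and
$f-Mx^\gamma/(\gamma(1-\gamma))$ is convex. Its elements are $C^1$, it contains
$0$, and it is closed under pointwise limits. To prove the first bound it is
enough to show that $\T$ preserves this set.

Let $f$ belong to it, and let $F,G$ refer to $f$. Fix $x>0$ and a maximizer
$(w,y)$ for $\T f(x)$. As in Proposition~\ref{pr:v}, $w>0$. Let $(c,W)$ be
optimal. By Lemma~\ref{lem:aux}(i), there is a time $T_0$ with
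$\int_0^{T_0}c_t\ud t=\delta w$. This exceeds
$\int_0^{T_0}\delta\beta we^{-\beta t}\ud t$, so there is $T\le T_0$ with
\begin{equation}\label{goodT}
W_T\ge(1-\delta)w,\qquad c_T\ge\delta\beta we^{-\beta T}.
\end{equation}
Starting from $(1+h)(w,y)$, follow the plan $c$ until $T$. The state reached is
\[
(W_T+hw,\,y+hy)=\delta\Big(W_T+\frac{hw}\delta,\,y\Big)
+(1-\delta)\Big(W_T,\,y+\frac{hy}{1-\delta}\Big).
\]
Use the concavity of $F$, and continue with the plan $c$ from the second point.
For small $|h|$ this gives $\T f(x+hx)\ge j_1(h)+j_2(h)$, with equality at $h=0$,
where
\begin{align*}
j_1(h)&=\delta e^{-\beta T}F(W_T+hw/\delta,\,y),\\
j_2(h)&=\int_0^Te^{-\beta t}\big[U(c_t)+G(W_t+hw,\,y+hy)\big]\ud t\\
&\qquad+(1-\delta)\int_T^\infty e^{-\beta t}
\Big[U(c_t)+G\Big(W_t,\,y+\frac{hy}{1-\delta}\Big)\Big]\ud t.
\end{align*}
By concavity, $W_Tq_T\le F(W_T,y)\le\T f(x)\le v(x)$. So~\eqref{Fww}
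and~\eqref{goodT} give
\[
-j_1''(0)\le\frac{e^{-\beta T}w^2}{\delta}\,\frac{\beta q_T}{c_T}
\le\frac{wq_T}{\delta^2}\le\frac{\|v\|\,x^\gamma}{\delta^2(1-\delta)}.
\]
In $j_2$, the function $f$ is evaluated at points $X+h\xi$, where $X=W_t+yR$ and
$0\le\xi\le X/(1-\delta)$. Uniformly in such $X$ and $\xi$,
\[
2f(X)-f(X+h\xi)-f(X-h\xi)\le(1+O(h))\,h^2M(1-\delta)^{-2}X^\gamma.
\]
Integrating and using~\eqref{contr}, we get $\mathsf D(\T f)(x)\le Mx^\gamma$.
Criterion~(S) shows that $\T f$ belongs to the set, and the first bound follows.

Now take $f=v$. The function $J(w,\cdot\,;c)$, with $c$ optimal at $(w,y)$,
touches $F(w,\cdot)$ from below at $y$. The same estimate with $\xi=yR\le X$,
together with~(S), gives the second bound. Since $F_w$ is $C^1$, all second
distributional derivatives of $F$ are locally bounded.
\end{proof}

\begin{proposition}\label{pr:C2}
The function $F$ is $C^2$ on $(0,\infty)^2$, and its Hessian is negative definite.
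\end{proposition}

\begin{proof}
\emph{Step 1: a change of variables.} Since $v$ is strictly concave, $G_w$ is
strictly decreasing in $w$. By~\eqref{euler},
\begin{equation}\label{Dpos}
F_w(w,y)\ge\int_0^\infty e^{-\beta t}G_w(W_t,y)\ud t>G_w(w,y)/\beta.
\end{equation}
Thus $D>0$ and $F_{ww}<0$. Also $F_w(0^+,y)=\infty$, and $F_w\le F/w\to0$ as
$w\to\infty$. So $(w,y)\mapsto(q,y)=(F_w(w,y),y)$ is a $C^1$ diffeomorphism of
$(0,\infty)^2$.

Fix a Borel version of $v''$ that satisfies~\eqref{C11} everywhere. Locally
uniformly in $(w,y)$,
\begin{equation}\label{dom}
|v''(w+yR)|\,(1+R)^2\le C(1+R)^\gamma,
\end{equation}
and the right side is integrable. By Fubini's theorem, $G_w$ and $G_y$ are
locally Lipschitz, and $G_{ww},G_{wy},G_{yy}$ are a.e.\ equal to
$\lambda\E[v''(w+yR)R^j]$ for $j=0,1,2$. Define
\[
r=\frac{F_{wy}}{F_{ww}}=\frac{\beta F_y-G_y}{D},\qquad
\Sigma=\frac{F_{wy}^2}{F_{ww}}-F_{yy}.
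\]
The second expression for $r$ shows that it is locally Lipschitz. By concavity
and~\eqref{C11},
\begin{equation}\label{Sbound}
0\le\Sigma\le-F_{yy}\le\kappa M(w+y)^\gamma y^{-2}\quad\text{a.e.}
\end{equation}
We must show that $\Sigma$ has a continuous and strictly positive version.

\emph{Step 2: a linear equation for $\Sigma$.} In the variables $(q,y)$, the
coordinate derivatives are
\[
\partial_q=F_{ww}^{-1}\partial_w=-(\mathsf c/D)\,\partial_w,\qquad
\bar\partial=\partial_y-r\,\partial_w.
\]
The chain rule holds a.e.\ for locally Lipschitz functions under a $C^1$
diffeomorphism. It gives $\partial_qF_y=r$, $\bar\partial F_y=-\Sigma$ and
$\bar\partial F_w=0$. Apply $\bar\partial$ to the identity
$r(\beta F_w-G_w)=\beta F_y-G_y$. We get $D\,\bar\partial r=Q-\beta\Sigma$ a.e., where
\[
Q=-\big(G_{yy}-2rG_{wy}+r^2G_{ww}\big)
=\lambda\E\big[|v''(w+yR)|\,(R-r(w,y))^2\big].
\]
Distributional derivatives in $(q,y)$ commute, so
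\[
\partial_q\Sigma=-\bar\partial r=(\beta\Sigma-Q)/D.
\]
The right side is locally bounded. Hence $\Sigma$ has a version which, for a.e.\
$y$, is locally Lipschitz in $q$, and thus in $w$, and which satisfies
$\mathsf c\,\partial_w\Sigma=Q-\beta\Sigma$. Put
$\theta(u,w,y)=\int_u^w\mathsf c(\xi,y)^{-1}\ud\xi$. For a.e.\ $y$ and all
$0<\delta<w$, integration gives
\begin{equation}\label{duhamel}
\Sigma(w,y)=e^{-\beta\theta(\delta,w,y)}\,\Sigma(\delta,y)+\Sigma_\delta(w,y),\qquad
\Sigma_\delta(w,y):=\int_\delta^wk(u,w,y)\,Q(u,y)\ud u,
\end{equation}
where $k(u,w,y)=e^{-\beta\theta(u,w,y)}/\mathsf c(u,y)$ is continuous and positive.

\emph{Step 3: continuity and positivity.} The substitution $\xi=u+yR$ gives
\[
\Sigma_\delta(w,y)=\lambda\E\int_{\delta+yR}^{w+yR}
k(\xi-yR,w,y)\,\big(R-r(\xi-yR,y)\big)^2\,|v''(\xi)|\ud\xi.
\]
The argument of $v''$ no longer involves $(w,y)$, so the inner integral is
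continuous in $(w,y)$. By~\eqref{dom}, $\Sigma_\delta$ is continuous on
$\{w>\delta,\ y>0\}$.

It is also positive. Fix $u_0\in(\delta,w)$. As $R$ is not constant, the event
$R\ne r(u_0,y)$ has positive probability. On this event the weight multiplying
$|v''|$ is positive near $\xi=u_0+yR$. And $|v''|$ has a positive integral over
every interval, because $v'$ is locally Lipschitz and strictly decreasing.

Finally, $\theta(\delta,w,y)$ is the time that the optimal path takes to go from
$w$ to $\delta$. This path never reaches $0$. Hence
$e^{-\beta\theta(\delta,w,y)}$ decreases to $0$ as $\delta\downarrow0$, locally
uniformly by Dini's theorem. By~\eqref{Sbound} and~\eqref{duhamel},
$\Sigma_\delta\to\Sigma$ in $L^\infty_{\rm loc}$. The functions $\Sigma_\delta$ are
continuous and positive, and they increase as $\delta$ decreases. So $\Sigma$ has
a continuous positive version.
\end{proof}

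We can now state the main result for stationary returns.

\begin{theorem}\label{th:C2}
Let Assumptions~\ref{A1} and~\ref{A2} hold, with $p(t,\mathrm dz)$ independent of
$t$. Then:
\begin{itemize}
\item $v\in C^2(0,\infty)$, $v''<0$ everywhere, and $a^*\in C^1(0,\infty)$;
\item $\hat v$ is $C^2$ jointly in $(x,a)$ on
$\operatorname{int}\X\cap\{a\ne0\}$, with a negative definite Hessian.
\end{itemize}
\end{theorem}

\begin{proof}
On each side of $a=0$, the map $(x,a)\mapsto(w,y)$ is linear and invertible. So
the second statement is Proposition~\ref{pr:C2}.

If $m>0$, then $0<a^*(x)<x/\underline z$ by Proposition~\ref{pr:v} and
Lemma~\ref{lem:zero}. Thus $a^*(x)$ solves $\hat v_a(x,a)=0$ at a point where
$\hat v_{aa}<0$. By the implicit function theorem, $a^*$ is $C^1$. Differentiating
$v'(x)=\hat v_x(x,a^*(x))$, we obtain
\begin{equation}\label{astar}
(a^*)'=-\frac{\hat v_{xa}}{\hat v_{aa}},\qquad
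v''=\hat v_{xx}-\frac{\hat v_{xa}^2}{\hat v_{aa}}<0.
\end{equation}
If $m=0$, then $a^*=0$, $v=F(\cdot,0)$ and $G(\cdot,0)=\lambda v$.
Equation~\eqref{Fww} becomes $v''=-\rho v'/I(v')$, which is continuous and negative.
\end{proof}

\begin{remark}
The order two is optimal under our assumptions. When $m=0$, the formula
$v''=-\rho v'/I(v')$ shows that $v''$ is locally H\"older continuous only if $I$
is. On a compact interval, $I$ can be any positive, continuous, strictly
decreasing function. We do not decide here whether a smoother utility gives more
derivatives when $m>0$.
\end{remark}

\subsection{The nonstationary case}

Without stationarity, a bound on $v''$ still follows from a bound on risk aversion.

\begin{proposition}\label{pr:rra}
If $U\in C^2(0,\infty)$ and $-cU''(c)\le\Gamma U'(c)$ for all $c>0$, then $v'$ is
locally Lipschitz and $0\le-x^2v''(x)\le\Gamma v(x)$ a.e.
\end{proposition}

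\begin{proof}
Since $cU'(c)\le U(c)$, we have for $0<h<1$
\[
2U(c)-U(c+hc)-U(c-hc)\le\Gamma h^2(1+h)(1-h)^{-2}U(c).
\]
Multiplying an optimal policy by $1\pm h$ gives $\mathsf Dv\le\Gamma v$. Now apply~(S).
\end{proof}

We show that $v''$ may nevertheless fail to exist. For $\eta\in(0,1/4]$, consider
the price $\mathrm dS_t=S_t(b\ud t+\sqrt2\ud B_t)$, independent of the trading
dates, with
\begin{equation}\label{param}
b=\tfrac12+\eta,\qquad \rho=\tfrac3{16}+\tfrac34\eta,\qquad \lambda=10-\rho.
\end{equation}
Here $\beta=10$, $y=a\ge0$ and $R_t=S_t/S_0$. For $\eps\in[0,1]$ define
\begin{equation}\label{Ueps}
U_\eps(c)=\int_0^c\frac{1+\eps\xi^{-1/N}}{(1+\xi)^2}\ud\xi,\qquad N=500.
\end{equation}
This function is analytic on $(0,\infty)$. Its relative risk aversion is
\[
\frac{2c}{1+c}+\frac{\eps}{N(\eps+c^{1/N})}\le3,
\]
which is bounded away from zero when $\eps>0$. For $\eps>0$,
Assumption~\ref{A2} holds with $\gamma=1/4$. Since $\rho-b/4\ge1/16$,
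Remark~\ref{rk:kappa} shows that $K_1$ and $(1-\kappa)^{-1}$ are bounded uniformly
in $\eps$ and $\eta$.

If $q=U_\eps'(c)\ge2$, then $\eps c^{-1/N}\ge q/2\ge1$, and the relative risk
aversion at $c$ is at least $1/(2N)$. Hence $I_\eps=(U_\eps')^{-1}$ satisfies
\begin{equation}\label{Ieps}
I_\eps(q)\le(2\eps/q)^N,\qquad |I_\eps'(q)|\le N(2\eps/q)^N,\qquad q\ge2.
\end{equation}
Let $v_\eps$ be the value function for $U_\eps$, including $\eps=0$. We have
$U_0\le U_\eps\le U_0+C\eps$ and $U_0(c)\le\min(c,1)$. So $v_\eps\downarrow v_0$
uniformly. By concavity, Proposition~\ref{pr:rra} and passage to the limit, each
$v_\eps'$ is locally Lipschitz, and
\begin{equation}\label{unif}
v_\eps(x)+xv_\eps'(x)+x^2|v_\eps''(x)|\le C,\qquad 0\le\eps\le1.
\end{equation}
In particular $v_\eps'\to v_0'$ locally uniformly.

We use the notation
\[
\av{\xi}=\lambda\int_0^\infty e^{-\beta t}\,\E\xi_t\ud t,\qquad
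Pf(x)=\av{f(xR)},\qquad Lf=x^2f''+bxf'.
\]
Then $\E R_t^s=e^{\psi(s)t}$ with $\psi(s)=s(s-1)+bs$. Setting $\nu=3/4$, we have
\[
\psi(\nu)=\rho,\qquad\psi(\nu-1)=\rho-\eta,\qquad\psi\le5\ \text{ on }[-2,2].
\]
Let $n_-<-2$ and $n>2$ be the roots of $\psi=\beta$. The operator
$P=\lambda(\beta-L)^{-1}$ has the kernel representation
\begin{equation}\label{kernel}
Pf(x)=\frac\lambda{n-n_-}\Big[\int_0^1f(x\xi)\,\xi^{-n_--1}\ud\xi
+\int_1^\infty f(x\xi)\,\xi^{-n-1}\ud\xi\Big].
\end{equation}
For $\eps>0$ and initial wealth $x>0$, we denote by $y,c,W,q$ and $\mu_\eps(x)$ the
optimal investment and the associated quantities of Lemma~\ref{lem:aux}, with
$t=0$.

\begin{lemma}\label{lem:small}
Let $u=Pv_0$. There are constants $c_1,x_1>0$, independent of $\eps$ and $\eta$,
with the following properties.
\begin{itemize}
\item[(i)] We have $u\le v_0\le6\min(x^\nu,1)$. The function $x^{-\nu}u(x)$ is
nonincreasing, and its limit $C_0$ at $0$ lies in $[c_1,6]$.
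\item[(ii)] If $\eps>0$ and $x\le x_1$, then $c_t\le\eps^N$ for all $t$, and hence
\begin{equation}\label{nocons}
v_\eps(x)\le U_\eps(\eps^N)/\beta+\av{v_\eps(x+y(R-1))}.
\end{equation}
\item[(iii)] If $0<\eps^N<x_1$, $x\le x_1/2$ and $\mu_\eps(x)>0$, then
$q_t\ge2e^{t/48}$ and $W_t\le\eps^N$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Investing everything until $\tau_1$ gives $Pv_\eps\le v_\eps$, and so
$u\le v_0$. Therefore
\[
\big(x^{\rho/\nu}(xu'-\nu u)\big)'=x^{\rho/\nu-1}(Lu-\rho u)
=\lambda x^{\rho/\nu-1}(u-v_0)\le0.
\]
The function being differentiated tends to $0$ at $0$, because
$0\le xu'\le u\le C$. So $xu'\le\nu u$, which is the stated monotonicity.
Consuming at the rate $x$ during one unit of time gives $v_0\ge e^{-1}U_0$. Hence
$u(1)\ge c_1>0$ uniformly in $\eta$.

For the upper bound, let $V_t$ be the wealth of an admissible policy, with the
stock valued at $S_t$. It is continuous, and the proportion $\pi_t$ held in the
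stock lies in $[0,1]$. Since $b>2(1-\nu)$, we have
$b\nu\pi-\nu(1-\nu)\pi^2\le\rho$ on $[0,1]$. Also
$U_0(c)\le c\,\nu V^{\nu-1}/\rho$ for $0<V\le1$. By It\^o's formula,
\[
\int_0^te^{-\rho s}U_0(c_s)\ud s+e^{-\rho t}V_t^\nu/\rho
\]
is a supermartingale until $V$ leaves $(0,1)$. At either endpoint the remaining
utility is at most $V^\nu/\rho$. Thus $v_0\le\min(x^\nu,1)/\rho$, and $1/\rho<6$.

(ii) By~(i) and Lemma~\ref{lem:T}, $c_1x^{3/4}\le v_\eps(x)\le Kx^{1/4}$ on
$(0,1]$, with uniform constants. Put $x'=(2K/c_1)^{4/3}x^{1/3}$. For small $x$ we
have $x<x'\le1$, and
\[
v_\eps'(x)\ge\frac{v_\eps(x')-v_\eps(x)}{x'}\ge\frac{Kx^{1/4}}{x'}
=\text{const}\cdot x^{-1/12}.
\]
We can therefore choose $x_1$ so that
$\frac\lambda{2\beta}v_\eps'(x)\ge2(x_1/x)^{1/12}$ for $x\le x_1$. The median of
$R_s$ is $e^{(b-1)s}\le e^{-s/4}$, and $W$ decreases. So~\eqref{euler} gives
\begin{equation}\label{qlow}
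q_t\ge\frac\lambda{2\beta}\,v_\eps'\big(W_t+ye^{-t/4}\big)
\ge2\Big(\frac{x_1}{W_t+ye^{-t/4}}\Big)^{1/12}\ge2.
\end{equation}
Now use~\eqref{Ieps}.

(iii) We have $q_s\ge\mu_\eps(x)e^{\beta s}$. By~\eqref{Ieps}, the inequality
$W_s=\int_s^\infty c_\xi\ud\xi\le\frac12x_1e^{-s/4}$ holds for all large $s$.
Suppose that it holds for all $s\ge t$. Then~\eqref{qlow} gives $q_s\ge2e^{s/48}$,
and so $c_s\le\eps^Ne^{-10s}$, for $s\ge t$. It follows that
$W_t\le\eps^Ne^{-10t}/10<\frac12x_1e^{-t/4}$. This inequality is strict, so by
continuity the infimum of such $t$ is $0$.
\end{proof}

In the limit problem, the marginal gain from holding stock rather than cash, for
an investor who is fully invested, is
\[
\phi(x)=\av{v_0'(xR)(R-1)}.
\]
By~\eqref{unif}, and since $R_t$ has a density, $\phi$ is differentiable and
$\phi'(x)=\av{v_0''(xR)R(R-1)}$.

\begin{lemma}\label{lem:phi}
If $\eta$ is small enough, there is $x_0\in(0,x_1/2)$ such that $\phi>0$ on
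$(0,x_0)$, $\phi(x_0)=0$ and $\phi'(x_0)<0$.
\end{lemma}

\begin{proof}
The concave functions $\delta^{-\nu}v_0(\delta x)$ are bounded by $6x^\nu$. By
Lemma~\ref{lem:small}(i), any limit point $f$ as $\delta\to0$ satisfies
$f\ge C_0x^\nu=Pf$. As $Px^\nu=x^\nu$ and the kernel of $P$ is positive,
$f=C_0x^\nu$. By concavity, $v_0'(x)\sim C_0\nu x^{\nu-1}$ as $x\to0$. Since
$v_0'(x)\le6x^{\nu-1}$, dominated convergence gives
\[
\phi(x)\sim A_0x^{\nu-1},\qquad
A_0=C_0\nu\av{R^\nu-R^{\nu-1}}=\frac{C_0\nu\eta}{\lambda+\eta}>0.
\]
Let $(0,x_0)$ be the largest interval of this form in $(0,x_1/2)$ on which $\phi>0$.

For $x<x_0$ and $0\le y\le x$, concavity gives
$\av{v_0(x+y(R-1))}\le u(x)-(x-y)\phi(x)\le u(x)$. Letting $\eps\to0$
in~\eqref{nocons}, we get $v_0=u$ on $(0,x_0)$. There $Lu=\rho u$ and $u$ is
bounded, so $v_0=u=C_0x^\nu$.

Put $d=C_0x^\nu-v_0$ and $\bar d=Pd=C_0x^\nu-u$. Both vanish on $(0,x_0]$, and
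$\lambda d=(\beta-L)\bar d$. For $x\le x_0$, formula~\eqref{kernel} gives
\[
\phi(x)=A_0x^{\nu-1}-\bar d\,'(x)+P(d')(x)=A_0x^{\nu-1}-B_0x^n,
\]
where, after integrations by parts,
\[
B_0=-\frac{\lambda(n+1)}{n-n_-}\int_0^\infty\frac{d(\xi)}{\xi^{n+2}}\ud\xi
=\frac{(n+1)(\psi(n+1)-\beta)}{n-n_-}\int_0^\infty\frac{\bar d(\xi)}{\xi^{n+2}}\ud\xi.
\]
There are no boundary terms, since $d$, $\bar d$ and $\xi\bar d\,'$ vanish near
$0$ and are $O(\xi^\nu)$. By Lemma~\ref{lem:small}(i),
$\bar d(\xi)\ge(c_1\xi^\nu-6)^+$. So $B_0$ stays above a positive constant as
$\eta\to0$, whereas $A_0\to0$. For small $\eta$, the equality $x_0=x_1/2$ would
thus give $\phi(x_0)<0$, which is impossible. Hence $x_0<x_1/2$ and
$\phi(x_0)=0$. Finally,
$\phi'(x_0)=(\nu-1)A_0x_0^{\nu-2}-nB_0x_0^{n-1}<0$.
\end{proof}

We fix such an $\eta$ from now on.

\begin{lemma}\label{lem:switch}
For small $\eps>0$ there is a point $x_\eps$ such that $\mu_\eps(x_\eps)=0$ and
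$\mu_\eps>0$ on an interval immediately to the left of $x_\eps$. Moreover
$x_\eps\to x_0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The optimal investment is interior, so $v_\eps'(x)=F_w=F_y$. By~\eqref{euler}
and~\eqref{Fy},
\begin{equation}\label{mu}
v_\eps'(x)=\av{v_\eps'(W+yR)R},\qquad \mu_\eps(x)=\av{v_\eps'(W+yR)(R-1)}.
\end{equation}
The integrands are bounded by $C(1+R^{-1})/y$. Hence $\mu_\eps$ is continuous.

Fix $x<x_0$, and take a sequence $\eps\to0$ along which $y\to y_0$. We have
$y_0>0$, since otherwise~\eqref{nocons} would give
$v_0(x)\le\lambda v_0(x)/\beta$. By Lemma~\ref{lem:small}(ii), $W_t\to x-y_0$ for
each $t$. Since $v_0'$ is nonincreasing and $y_0\le x$,
\[
\mu_\eps(x)\longrightarrow\av{v_0'(x+y_0(R-1))(R-1)}\ge\phi(x)>0.
\]
So $\mu_\eps(x)>0$ for all small $\eps$.

Now fix $x\in(x_0,x_1/2)$ so close to $x_0$ that $\phi(x)<0$. If $\mu_\eps(x)>0$
along a sequence $\eps\to0$, then $W\to0$ and $y\to x$ by
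Lemma~\ref{lem:small}(iii). This gives $\mu_\eps(x)\to\phi(x)<0$, a contradiction.
So $\mu_\eps(x)=0$ for all small $\eps$.

Take for $x_\eps$ the first zero of $\mu_\eps$ in $[x_0-\delta,x_0+\delta]$, where
$\delta\to0$ slowly enough with $\eps$.
\end{proof}

To the left of $x_\eps$, almost all additional wealth goes into the stock. To the
right, part of it can be kept as cash at no first-order cost. The two behaviors
lead to different curvatures.

\begin{theorem}\label{th:counter}
Consider the Black--Scholes market~\eqref{param} and the utility~\eqref{Ueps}. For
every small enough $\eta>0$, and then every small enough $\eps>0$, the value
function $v$ is not twice differentiable at $x_\eps$, and $\hat v(0,\cdot,\cdot)$
is not twice differentiable at the interior point $(x_\eps,a^*(x_\eps))$.
\end{theorem}

\begin{proof}
Put $H_j=\av{|v_0''(x_0R)|R^j}$ for $j=0,1,2$. By Lemma~\ref{lem:phi},
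$H_1-H_2=\phi'(x_0)<0$. We may therefore fix a small $s\in(0,1)$ and numbers
$H_\pm$ with
\begin{equation}\label{gap}
s^2H_0+2s(1-s)H_1+(1-s)^2H_2<H_+<H_-<H_2.
\end{equation}
Suppose that $\eps\to0$, $\tilde y\to x_0$, and that the deterministic paths
$\tilde W\ge0$ tend to $0$ uniformly. Then
\begin{equation}\label{conv}
\av{|v_\eps''(\tilde W+\tilde yR)|R^j}\longrightarrow H_j.
\end{equation}
Indeed, let $\varphi_t$ be the lognormal density of $R_t$, $t>0$. The expectation
at time $t$ equals
\[
\tilde y^{-1}\int_0^\infty v_\eps'(\tilde W_t+\tilde y\xi)\,(\xi^j\varphi_t(\xi))'\ud\xi,
\]
which converges by~\eqref{unif}. That expectation is also at most
$C\,\E R_t^{j-2}\le Ce^{5t}$, so we can integrate in $t$.

Stars will denote the optimal quantities at $x_\eps$. By continuity, they satisfy
the bounds of Lemma~\ref{lem:small}(iii). Below, $C$ does not depend on $\eps$ or
$h$.

\emph{Left of $x_\eps$.} Let $x=x_\eps-h$, with $h>0$ so small that
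$\mu_\eps(x)>0$. Put $\omega=\sup_t|W_t-W_t^*|$, so that $|y^*-y-h|\le\omega$.
By~\eqref{euler},
\[
e^{-\beta t}q_t=v_\eps'(x)-\int_0^te^{-\beta\xi}G_w(\xi,W_\xi,y)\ud\xi.
\]
Together with~\eqref{unif}, this gives $|q_t-q_t^*|\le Ce^{10t}(h+\omega)$. Now
$W_t=\int_t^\infty I_\eps(q_\xi)\ud\xi$, and likewise for $W^*$. So~\eqref{Ieps}
and Lemma~\ref{lem:small}(iii) yield
\[
\omega\le C(h+\omega)\,N\eps^N\int_0^\infty e^{(10-N/48)t}\ud t.
\]
The integral is finite because $N>480$. For small $\eps$ we conclude that
$\omega\le C\eps^Nh$. Subtract the first identity of~\eqref{mu} at $x_\eps$ from
the one at $x$, and apply~\eqref{conv} along the segment from $(W,y)$ to
$(W^*,y^*)$. This gives
$v_\eps'(x_\eps-h)-v_\eps'(x_\eps)=(H_2+o(1))h$ as $\eps,h\to0$. Hence, for each
small $\eps$ and all small enough $h>0$,
\begin{equation}\label{left}
v_\eps(x_\eps-h)\le v_\eps(x_\eps)-v_\eps'(x_\eps)h-\tfrac12H_-h^2.
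\end{equation}

\emph{Right of $x_\eps$.} Put $\chi(h)=\hat v(0,x_\eps+h,y^*+(1-s)h)$. For
$h\ge0$ the plan $c^*$ remains admissible, so
\[
\chi(h)\ge j(h):=\int_0^\infty e^{-\beta t}U_\eps(c^*_t)\ud t
+\av{v_\eps\big(W^*+sh+(y^*+(1-s)h)R\big)}.
\]
We have $j(0)=v_\eps(x_\eps)$. By~\eqref{mu},
$j'(0^+)=v_\eps'(x_\eps)-s\mu_\eps(x_\eps)=v_\eps'(x_\eps)$. By~\eqref{gap}
and~\eqref{conv}, $-j''\le H_+$ when $\eps$ and $h$ are small. Hence
\begin{equation}\label{right}
\chi(h)\ge v_\eps(x_\eps)+v_\eps'(x_\eps)h-\tfrac12H_+h^2.
\end{equation}

For small $h$ of either sign, $\chi(h)\le v_\eps(x_\eps+h)$, with equality at $0$.
So each of these two functions obeys the upper bound~\eqref{left} on the left and
the lower bound~\eqref{right} on the right. Since $H_+<H_-$, neither has a
second-order Taylor expansion at $h=0$.
\end{proof}

\section{Uniqueness and characterization of optimal strategies}\label{sec:policy}

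The feedback formulas below are those of \cite[Theorem~5.2]{cgpt}. We obtain them
without semiconcavity, and show that they describe the only optimal policy.

\begin{theorem}\label{th:policy}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $x>0$. Up to null sets, there
is exactly one optimal policy. It is given by
\[
\alpha^*_{k+1}=a^*(X_k),\qquad
c^*_{\tau_k+s}=I\big(\hat v_x(s,Y_s,\alpha^*_{k+1})\big),\quad 0<s\le\tau_{k+1}-\tau_k,
\]
where $Y$ is the unique solution of
$Y_s'=-I(\hat v_x(s,Y_s,\alpha_{k+1}^*))$ with $Y_0=X_k$. The function $a^*$ is
continuous. It vanishes if $m\equiv0$, and otherwise $0<a^*(x)<x/\underline z$.
In the stationary case it is $C^1$, with derivative~\eqref{astar} when $m>0$.
\end{theorem}

\begin{proof}
By~\eqref{verif}, a policy is optimal if and only if $\Delta_k=0$ a.s.\ for every
$k$. By Proposition~\ref{pr:v} and Lemma~\ref{lem:aux}, this means that
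$\alpha_{k+1}=a^*(X_k)$ and that the plan chosen at $\tau_k$ is the stated
feedback. Then $X_{k+1}>0$, and induction on $k$ determines the whole policy. The
properties of $a^*$ come from Proposition~\ref{pr:v}, Lemma~\ref{lem:zero} and
Theorem~\ref{th:C2}.
\end{proof}

\appendix
\section{Appendix: Technical proofs}

\paragraph{Proof of Lemma~\ref{lem:T}.}
For a plan of mass at most $w$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int_t^\infty e^{-\beta(s-t)}U(c_s)\ud s\le U(\beta w)/\beta\le K_1\beta^{\gamma-1}w^\gamma.
\end{equation}
With~\eqref{contr}, this shows that $F$ is finite and that
$\|\T f\|\le K_1\beta^{\gamma-1}+\kappa\|f\|$. Monotonicity is clear. The concavity
statements follow by averaging controls, since $l$ is convex.

For continuity we use subadditivity, as in~\cite{ggp}: we have
$|f(x)-f(x')|\le f(|x-x'|)$, and the same for $U$. With Assumption~\ref{A1}~d),
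this makes $G$ jointly continuous. Write each plan as $w$ times a plan of mass at
most one. Then~\eqref{contr} and~\eqref{jensen} give
\[
|F(t,w,y)-F(t,w',y')|\le Ce^{\beta t}\big(|w-w'|+|y-y'|\big)^\gamma.
\]
Shifting plans in time gives
\[
|F(t,w,y)-F(t',w,y)|\le\int_0^\infty e^{-\beta s}\sup_{u\le w}|G(t+s,u,y)-G(t'+s,u,y)|\ud s.
\]
This tends to $0$ as $t'\to t$, because $G$ is continuous and
$e^{-\beta s}G(s,w,y)$ is integrable. Finally, \eqref{contr} gives
$|\T f_1-\T f_2|\le\kappa\delta x^\gamma$ whenever $|f_1-f_2|\le\delta x^\gamma$, and
$\K$ is complete for the corresponding distance. \qed

\paragraph{Proof of Lemma~\ref{lem:aux}.}
To lighten the notation we start the plan at $t=0$.

(i) A maximizing sequence is bounded in $L^1$. By Koml\'os' theorem~\cite{kom},
the Ces\`aro means $c^n$ of a subsequence converge a.e.\ to some $c$. They are
still maximizing, by concavity. Fatou's lemma gives $W_s\ge\limsup_nW^n_s$, so $c$
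is admissible. The functions $U(c^n)$ are bounded in
$L^{1/\gamma}(e^{-\beta s}\mathrm ds)$, hence uniformly integrable. Since $G$ is
nondecreasing in $w$ and $G(s,W^n_s,y)\le G(s,w,y)$, the plan $c$ is optimal. It
is unique because $U$ is strictly concave.

Suppose that $c=0$ on a set $E$ with $0<|E|<\infty$. The plan
$(1-h)c+hw\mathbf 1_E/|E|$ earns at least
$(1-h)F+U(hw/|E|)\int_Ee^{-\beta s}\ud s$. This exceeds $F$ for small $h>0$, as
$U'(0^+)=\infty$. So $c>0$ a.e., and $W_s>0$ for all $s$.

Put $\zeta_s=e^{-\beta s}U'(c_s)$ and fix $T>0$. Let $C_T$ bound the slopes of
$G(s,\cdot,y)$ on $[W_T/2,\infty)$ for all $s$. Take sets
$E_1,E_2\subset[s_1,s_2]\subset[0,T]$ of positive measure, with $E_1$ to the left
of $E_2$, on which $c$ is bounded away from zero. Perturbing $c$ by
$\pm h(\mathbf 1_{E_1}/|E_1|-\mathbf 1_{E_2}/|E_2|)$ and letting $h\to0$ gives
\[
0\le\frac1{|E_1|}\int_{E_1}\zeta_s\ud s-\frac1{|E_2|}\int_{E_2}\zeta_s\ud s\le C_T(s_2-s_1).
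\]
Shrink the two sets to points of approximate continuity of $\zeta$. We find that
$\zeta$ has a nonincreasing, locally Lipschitz version. This version is positive
a.e., and therefore everywhere. So $c_s=I(e^{\beta s}\zeta_s)$ is continuous and
positive.

If $W_\infty>0$, then $C_T$ can be taken equal to a constant $C>0$, and a small
amount of extra consumption near any time $s$ is admissible. Optimality gives
$U'(c_s)\le C/\beta$ for all $s$. This contradicts the integrability of $c$.

(ii) Consuming at the rate $w$ for one unit of time gives
$F(t,w,y)\ge F(t,0,y)+e^{-\beta}U(w)$. So the slope at $w=0$ is infinite. From the
state $w+h$, use the plan $c+(h/T)\mathbf 1_{[0,T]}$. As $h\to0$,
\[
F(0,w+h,y)-F(0,w,y)\ge\frac hT\int_0^T\zeta_s\ud s-C_TT|h|+o(h).
\]
Every supergradient of $F(0,\cdot,y)$ at $w$ thus lies within $C_TT$ of the mean
of $\zeta$ over $[0,T]$. Letting $T\to0$ gives $F_w(0,w,y)=U'(c_0)$. The tail of an
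optimal plan is optimal, so $F_w(s,W_s,y)=U'(c_s)$ for all $s$. Joint continuity
of $F_w$ follows from that of $F$ and from \cite[Theorem~25.7]{roc}.

Along the optimal path,
\[
F(h,W_h,y)-F(0,w,y)=h\big[\beta F(0,w,y)-U(c_0)-G(0,w,y)\big]+o(h).
\]
Also $F(h,w,y)-F(h,W_h,y)=hc_0F_w(0,w,y)+o(h)$. Adding these, we see that the right
derivative of $F$ in time is $\beta F-\tilde U(F_w)-G$. A continuous function with
a continuous right derivative is $C^1$, which proves~\eqref{HJ}. The right side of
$W'=-I(F_w(s,W,y))$ is continuous, and nonincreasing in $W$. This gives forward
uniqueness, and hence continuous dependence on $(w,y)$.

(iii) Smooth compactly supported variations of $W$ give
$\zeta_s'=-e^{-\beta s}G_w(s,W_s,y)$. This is~\eqref{euler}, with
$\mu=\lim_{s\to\infty}\zeta_s$. For $y>0$ we have $f'(W+yR)R\le f(W+yR)/y$, so
$J(0,w,\cdot\,;c)$ can be differentiated under the integral sign. It touches the
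concave function $F(0,w,\cdot)$ from below at $y$, which gives~\eqref{Fy}.
Continuity of $F_y$ follows as for $F_w$. \qed

\end{document}
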